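# Which holes can be forbidden by ordering the vertices?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chordal graphs are the graphs with a vertex ordering that avoids one ordered three-vertex subgraph. We determine exactly how far this extends. The class of graphs with no hole of length in a set $\mathcal L$ is characterized by finitely many forbidden ordered subgraphs if and only if $\mathcal L$ is finite, or $\mathcal L$ is cofinite and contains 4. The answer is the same if one may use several orderings together with vertex colours, edge colours and orientations. In particular, even-hole-free graphs have no such characterization, which answers a question of Guzmán-Pro and Hernández-Cruz. We prove the same for perfect graphs. We also complete the classification for orientations and for acyclic orientations. Finally, we show that graphs with no hole of prime length are not definable even in the logic SNP.

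## 1. Introduction

Graphs are finite and simple. A *hole* is an induced cycle of length at least four. For $\mathcal L\subseteq\{4,5,\dots\}$, let $\mathrm{Free}(\mathcal L)$ be the class of graphs with no hole whose length lies in $\mathcal L$.

A class is *order-expressible* if, for some finite set $F$ of ordered graphs, it consists exactly of the graphs having a vertex ordering with no induced ordered subgraph in $F$. This is the same as being defined by finitely many forbidden patterns in the sense of [5]. Expressibility by forbidden *orientations* or *acyclic orientations* is defined similarly.

### Previous work

The systematic study of such characterizations goes back to Skrien [14] and Damaschke [3]. Chordal, interval, comparability and $k$-colourable graphs are all order-expressible; see [5]. Kun and Nešetřil [10] showed that every problem in NP is polynomially equivalent to recognizing some order-expressible class.

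Much less is known about what cannot be expressed. Guzmán-Pro and Hernández-Cruz [8] proved two necessary conditions:

- If $\mathrm{Free}(\mathcal L)$ is expressible by forbidden acyclic orientations, then $\mathcal L$ is finite, cofinite, or eventually equal to the set of odd numbers.
- For forbidden orientations the same holds, and the cofinite case is excluded.

They proposed turning these conditions into characterizations. They also asked for an explicit hereditary class that is not order-expressible, and specifically whether even-hole-free graphs are order-expressible.

Guzmán-Pro [7] later placed all such characterizations in one framework, *local expressions*, which corresponds to the logic SNP. Feuilloley, Habib and Sorondo [6] recently ruled out finite pattern characterizations for a geometric class of graphs with a *prescribed* ordering, and remarked that very few negative results are known. I know of no earlier solution to the even-hole question or to the classification problems.

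### New results

Our lower bounds hold in a stronger model. Fix integers $t,c\ge1$. A *decoration* of a graph consists of $t$ linear orders of its vertices, and a $c$-colouring of its vertices and of its ordered pairs of adjacent vertices. A class is *decoration-expressible* if, for some $t,c$ and some finite set $F$ of decorated graphs, it consists of the graphs having a decoration with no induced substructure in $F$.

This model includes orderings, circular orderings, orientations, acyclic orientations, vertex and edge colourings, and all their combinations.

**Theorem 1.** For $\mathcal L\subseteq\{4,5,\dots\}$, the following are equivalent.

1. $\mathrm{Free}(\mathcal L)$ is order-expressible.
2. $\mathrm{Free}(\mathcal L)$ is decoration-expressible.
3. $\mathcal L$ is finite, or $\mathcal L$ is cofinite and $4\in\mathcal L$.

The main lower bound applies beyond classes defined by holes.

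**Theorem 2.** Let $\Lambda\subseteq\{4,5,\dots\}$ be infinite. If a decoration-expressible class contains every graph whose hole lengths all lie in $\Lambda$, then it contains every sufficiently long cycle.

**Corollary 3.** None of the classes of perfect graphs, even-hole-free graphs and odd-hole-free graphs is decoration-expressible. In particular, none is order-expressible.

*Proof.* For even-hole-free graphs take $\Lambda=\{5,7,\dots\}$. For the other two take $\Lambda=\{6,8,\dots\}$. A graph whose hole lengths lie in the latter set has no odd hole. It also has no odd antihole, since $\overline{C_5}=C_5$ and longer antiholes contain an induced $C_4$. So it is perfect by the strong perfect graph theorem [2]. ∎

**Theorem 4.** $\mathrm{Free}(\mathcal L)$ is expressible by forbidden orientations if and only if $\mathcal L$ is finite. It is expressible by forbidden acyclic orientations if and only if $\mathcal L$ is finite or $\mathrm{Free}(\mathcal L)$ is the class of chordal graphs.

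A class is in *SNP* if it is defined by a sentence $\exists R_1\cdots\exists R_k\,\forall x_1\cdots\forall x_r\,\varphi$. Here the $R_i$ are relations of arbitrary arities, and $\varphi$ is a quantifier-free formula in adjacency, equality and the $R_i$.

**Theorem 5.** If $\mathcal L$ is infinite and has density zero, then $\mathrm{Free}(\mathcal L)$ is not in SNP.

This needs no complexity assumption. It applies to graphs with no hole of prime length, the example highlighted in [8].

The positive part of Theorem 1 rests on a structural result, Theorem 9: graphs with no induced $C_4$ and no long hole have bounded tree-independence number, and have an approximate perfect elimination ordering.

### Conventions

Given a decoration-expressible class, fix $t,c,F$, and let $r\ge2$ bound the number of vertices of the members of $F$. A decoration avoiding $F$ is *valid*. We use the following fact repeatedly.

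> **Locality.** A decorated graph is valid if each of its substructures on at most $r$ vertices embeds in a valid decorated graph.

The length of a path is its number of edges, and $|P|$ is its number of vertices.

## 2. Infinitely many allowed lengths

### Erasing chords

Let $m\ge2$, and let $\mathcal N$ be a family of subsets of $\{0,\dots,m\}$, each containing $0$ and $m$. Call $\mathcal N$ *$k$-spread* if every subset of $\{1,\dots,m-1\}$ of size at most $k$ is disjoint from some member of $\mathcal N$.

For a finite set $A$, define a graph $G(\mathcal N,A)$ as follows. The set $A$ is a clique. For every function $f:A\to\mathcal N$, add a new path $P_f=x_0\cdots x_m$, and join $a\in A$ to $x_i$ exactly when $i\in f(a)$.

A hole in this graph consists of a subpath $x_i\cdots x_j$ of one $P_f$, with $i<j$, and one or two vertices of $A$. There are two cases.

- **(H1)** It has one vertex $a\in A$. Then $f(a)\cap[i,j]=\{i,j\}$, $j-i\ge2$, and the length is $j-i+2$.
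- **(H2)** It has two vertices $a,b\in A$. Then, up to exchanging them, $f(a)\cap[i,j]=\{i\}$ and $f(b)\cap[i,j]=\{j\}$. The length is $j-i+3$.

**Lemma 6.** Let $\mathcal G$ be decoration-expressible and put $k=c^5r$. If $\mathcal N$ is $k$-spread and $G(\mathcal N,A)\in\mathcal G$ for every $A$, then $C_{m+2}\in\mathcal G$.

*Proof.* Put $q=|\mathcal N|$. By repeated use of the Erdős–Szekeres theorem, choose $A$ so large that any $t$ orders on $A$ admit a sequence of $q(t(m+1)+1)$ distinct elements that is monotone in every order.

Fix a valid decoration of $G(\mathcal N,A)$ and such a sequence. Now choose $f$ so that it cycles through $\mathcal N$ along the sequence, and write $P_f=x_0\cdots x_m$.

For each order and each $x_i$, the comparison of a term of the sequence with $x_i$ changes at most once along the sequence. Hence some $q$ consecutive terms all compare in the same way with every $x_i$ in every order. Name these terms $a_N$, for $N\in\mathcal N$, where $f(a_N)=N$.

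The *type* of $N$ lists the colours of $a_N$, $(a_N,x_0)$, $(x_0,a_N)$, $(a_N,x_m)$ and $(x_m,a_N)$. For some type $\tau$, the members of type $\tau$ form an $r$-spread family. Otherwise each type would have a set of at most $r$ indices in $\{1,\dots,m-1\}$ meeting all its members, and the union of these sets would contradict $k$-spreadness.

Add to the decorated path $P_f$ a vertex $a$ adjacent only to $x_0$ and $x_m$. Give it the colours $\tau$, and place it in each order as the $a_N$ are placed. This is a decorated $C_{m+2}$.

Given a set $U$ of at most $r$ of its vertices, choose $N$ of type $\tau$ such that $a_N$ has no neighbour in $U\cap\{x_1,\dots,x_{m-1}\}$. Replacing $a$ by $a_N$ embeds $U$ in the valid decorated graph. Locality finishes the proof. ∎

This already settles the even-hole question. Take $m=2n$ and
$$\mathcal N=\{\{0,2i-1,2n\}:1\le i\le n\}.$$
This family is $(n-1)$-spread, and all lengths in (H1) and (H2) are odd. But $C_{2n+2}$ is an even hole.

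For an arbitrary, possibly very sparse, set $\Lambda$ we need a construction with several scales.

### Prescribing the hole lengths

**Lemma 7.** Let $\Lambda\subseteq\{4,5,\dots\}$ be infinite and let $k\ge1$. For every sufficiently large $m$ there is a $k$-spread family $\mathcal N$ on $\{0,\dots,m\}$ such that every hole of every $G(\mathcal N,A)$ has length in $\Lambda$.

*Proof.* All intervals have integer ends, and $[a,b]$ has length $b-a$.

**One scale.** Choose $\lambda,\lambda',\lambda''\in\Lambda$ with $\lambda'\ge3\lambda$ and $\lambda''\ge2\lambda'$. Put $d=\lambda-3$. A *unit* is one of three configurations of intervals, which we call *tiles*:

- one tile of length $\lambda'-2$;
- one tile of length $\lambda''-2$;
- two tiles of length $\lambda''-2$ overlapping in an interval of length $\lambda'-3$.

A *chain* on $[p,q]$ is a left-to-right sequence of units, starting at $p$ and ending at $q$, in which consecutive units overlap in length $d$.

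The inequalities on $\lambda,\lambda',\lambda''$ ensure that nonconsecutive tiles of a chain are disjoint, and that all tile endpoints are at mutual distance at least $d$. Consecutive tiles overlap in length $\lambda-3$ or $\lambda'-3$.

Appending a unit increases the length of a chain by one of
$$s_1=\lambda'-\lambda+1,\qquad s_2=\lambda''-\lambda+1,\qquad s_3=2\lambda''-\lambda'-\lambda+2.$$
Since $s_1+s_3-2s_2=1$, these numbers have greatest common divisor 1. So there is a $D$ such that every interval of length at least $D$ carries a chain.

**Several scales.** Choose such parameters $\lambda_j,\lambda_j',\lambda_j'',d_j,D_j$ successively for levels $j=1,\dots,k$, with
$$d_{j+1}\ge\max(D_j,\,2k\lambda_j'').$$
Let $m\ge D_k$ and take a level-$k$ chain on $[0,m]$. We construct the lower levels in decreasing order.

Suppose the level-$(j+1)$ chain is given. For each endpoint $e$ of one of its tiles, put $J(e)=[e,e+d_j]$ if $e$ is a left endpoint, and $J(e)=[e-d_j,e]$ if it is a right endpoint.

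For consecutive endpoints $e<e'$, the interval $[\min J(e),\max J(e')]$ has length at least $d_{j+1}\ge D_j$. Put a level-$j$ chain on it. Consecutive chains overlap in an interval $J(e)$, which has length $d_j$. Together they therefore form a level-$j$ chain on $[0,m]$.

By construction and induction, every left endpoint of a tile of level above $j$ is the left end of a level-$j$ unit. The same holds for right endpoints.

The tiles of all levels have the following three properties.

**(i)** *Every tile $[a,b]$ satisfies $b-a+2\in\Lambda$.* This holds by definition.

**(ii)** *If tiles $[a,b]$ and $[a',b']$ satisfy $a<a'<b<b'$, then $b-a'+3\in\Lambda$.*

If they have the same level, they are consecutive, and the claim holds. Suppose $[a',b']$ has the lower level $j$. Then $b$ is the right end of a level-$j$ unit. The only level-$j$ tile with $b$ in its interior starts at $b-d_j$, so $b-a'+3=\lambda_j$. The other case is symmetric.

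**(iii)** *Every $X\subseteq\{1,\dots,m-1\}$ with $|X|\le k$ is covered by the interiors of pairwise disjoint tiles.*

The $k$ ranges $(d_j/k,\,2\lambda_j'']$ are disjoint. There are at most $k-1$ differences between consecutive elements of $X$, so some range, say the $j$th, contains none of them. Split $X$ into clusters at the differences exceeding $2\lambda_j''$. Each cluster has diameter less than $d_j$.

For a cluster with minimum $x$, take the last level-$j$ tile starting strictly before $x$. This tile ends at $m$, or it overlaps the next tile in length at least $d_j$ and so ends at or after $x+d_j$. Its interior therefore contains the cluster. The tiles chosen for different clusters are disjoint, since each has length less than $\lambda_j''$. This proves (iii).

Let $\mathcal N$ consist of all sets obtained from $\{0,\dots,m\}$ by deleting the interiors of some pairwise disjoint tiles. It is $k$-spread by (iii). In case (H1), $[i,j]$ is a tile, so (i) applies. In case (H2), there are tiles $[i',j]$ and $[i,j']$ with $i'<i<j<j'$, so (ii) applies. ∎

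Lemmas 6 and 7 prove Theorem 2.

## 3. Allowing holes of length four

**Proposition 8.** If a decoration-expressible class contains every graph with no hole of length at least five, then it contains arbitrarily long cycles.

*Proof.* We first show that the orders can be controlled on any forest.

**Claim.** For every ordered forest $Z$ there is a graph $G$, with no hole of length at least five, having the following property. For any $t$ orders of $V(G)$, there is an induced copy of $Z$ on which each order is either the order of $Z$ or its reverse.

We use the random placement method of Nešetřil and Rödl [12]. Choose $k$ so that any $t$ orders on $k$ points agree, up to reversal, on some $|Z|$ points. For some $\varepsilon>0$ and all large $n$, there is a $k$-uniform hypergraph with $n$ vertices and at least $n^{1+\varepsilon}$ hyperedges whose incidence graph has girth greater than 10. This is the standard probabilistic deletion construction [4, 12].

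Independently in each hyperedge, place $Z$ by a uniformly random injection, leaving all other pairs in that hyperedge nonadjacent. Make two vertices *adjacent* whenever no hyperedge contains both. This defines $G$.

For fixed orders, each hyperedge receives a suitable copy of $Z$ with probability at least $1/k!$. Since
$$(n!)^t(1-1/k!)^{n^{1+\varepsilon}}\longrightarrow0,$$
some $G$ works for all choices of orders.

Suppose $v_1,\dots,v_5$ are consecutive vertices of a hole of length at least five. Consecutive terms of $v_1,v_3,v_5,v_2,v_4,v_1$ are nonadjacent, so they share a hyperedge. We obtain a closed walk of length 10 in the incidence graph, and its edges form a tree. The walk visits each $v_i$ once, so it enters and leaves $v_i$ through the same hyperedge. Thus all five vertices lie in one hyperedge. Distinct hyperedges share at most one vertex, so the whole hole lies in one hyperedge. This is impossible, since a hyperedge induces a forest. The claim follows.

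**Choosing the forest.** Fix a target length $n_0$. The *frame* at position $i$ of a coloured path $v_1v_2\cdots$ consists of $i\bmod r$ and all the colours on the subpath $v_i\cdots v_{i+r-1}$. There are finitely many frames. Choose $N$ so that every coloured $N$-vertex path has equal frames at two positions more than $n_0+r$ apart.

Take large disjoint sets of labels $X_j$, for $j\in\mathbb Z_r$, and linearly order their union. For each sequence $(x_1,\dots,x_N)$ with $x_i\in X_{i\bmod r}$, let $Z$ contain $rc^{3N}$ disjoint paths labelled by that sequence. Order $Z$ by labels, breaking ties arbitrarily.

By the claim, $Z$ has a valid decoration in which each order is this order or its reverse. For each label sequence, keep $r$ identically coloured paths.

The labels on any $r$ consecutive vertices determine a point of $\prod_jX_j$. Assign to each point the set of frames that occur with it on kept paths. By the product Ramsey theorem, if the $X_j$ are large enough, there are $N$-element subsets $Y_j\subseteq X_j$ such that all points of $\prod_jY_j$ are assigned the same set $\Phi$.

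**Closing a cycle.** Take a kept path with all labels in $\bigcup_jY_j$. All its frames belong to $\Phi$. Choose equal frames at positions $i<i'$ with $i'-i>n_0+r$. Take the subpath $v_i\cdots v_{i'+r-1}$ and identify its first $r$ vertices with its last $r$ vertices. We obtain a coloured cycle of length $i'-i$, with positions defined modulo $r$, all of whose frames belong to $\Phi$.

Relabel this cycle with distinct labels, using $Y_j$ at positions congruent to $j$. Define each of its orders by these labels, reversed exactly when that order is reversed on $Z$.

A set of at most $r$ vertices of the cycle induces at most $r$ paths. Each lies in an $r$-vertex subpath of the cycle. By the choice of the $Y_j$, that subpath occurs with the same labels and colours on $r$ kept paths. We can therefore embed the different components in different kept paths. The labels are distinct, so this embedding also preserves the orders. The cycle is valid by locality. ∎

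## 4. Ordering graphs with no four-hole and no long hole

For a vertex set $S$, let $\alpha(S)$ be the largest size of a stable subset of $S$. Let $N[S]$ be its closed neighbourhood, and put $N(S)=N[S]\setminus S$. An *arch* in an ordered graph is an induced path whose interior vertices all come after both its ends.

**Theorem 9.** For every $\ell\ge4$ there are positive integers $a,w$ such that every graph with no induced $C_4$ and no hole longer than $\ell$ has

1. a tree decomposition in which every bag $B$ satisfies $\alpha(B)\le a$;
2. a vertex ordering with no arch longer than $w$.

Part 1 says that the tree-independence number is bounded. This was known for graphs excluding an induced biclique and a long induced *path* (Hajebi and Spirkl [9]), and for graphs excluding long holes and an induced *star* (see [15]). Our graphs can contain arbitrarily large induced paths and stars.

Throughout this section, $G$ satisfies the hypotheses of Theorem 9. Two vertex sets *touch* if they intersect or are joined by an edge.

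Let $Z(X)$ consist of $X$ and all vertices with two nonadjacent neighbours in $X$. The common neighbours of two nonadjacent vertices form a clique, so
$$\alpha(Z(X))\le|X|^2.\tag{1}$$

A *window* of an induced path is a subpath with $\ell$ vertices that contains neither end of the path. We have:

> **(2)** Every window $Q$ of an induced $u$–$v$ path touches every connected set containing $u$ and $v$.

Indeed, otherwise the two neighbours of $Q$ on the path would be joined by a path with interior outside $N[Q]$. A shortest such path, together with $Q$, is a hole longer than $\ell$.

The next lemma is a special case of [9, Lemma 6.2]. We include a short proof, based on the known fact that dense graphs without an induced $C_4$ have large cliques (Gyárfás, Hubenko and Solymosi).

**Lemma 10.** For every $s$ there is a $\kappa(s)$ such that every family of pairwise touching, nonempty vertex sets of size at most $s$ in $G$ has a hitting set $S$ with $\alpha(S)\le\kappa(s)$.

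*Proof.* Assume the family is nonempty. Put $\delta=s^{-2}$, $j=4s^2$ and $\varepsilon=\delta/(4j^2)$.

Suppose there is a random clique that meets each member of the family with probability at least $\varepsilon$. The vertices that belong to it with probability at least $\varepsilon/s$ form a hitting set $S$, and $\alpha(S)\le s/\varepsilon$.

Otherwise, the minimax theorem gives a random member that meets each clique with probability less than $\varepsilon$. Let $\nu$ be the law of a uniformly random vertex of this member. Every clique has $\nu$-measure less than $\varepsilon$.

Since members touch, independent $x,y$ with law $\nu$ satisfy $\Pr(x\in N[y])\ge\delta$. So the set $Y=\{y:\nu(N[y])\ge\delta/2\}$ has measure at least $\delta/2$. It has no stable subset of size $j$, since the union of the corresponding closed neighbourhoods would have measure at least $j\delta/2-j^2\varepsilon>1$.

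We now cover $Y$ by cliques, following Wagon. Let $I$ be a maximum stable subset of $Y$. The common neighbours of each pair in $I$ form a clique. Each $y\in I$, together with the vertices of $Y$ whose only neighbour in $I$ is $y$, also forms a clique, since $I$ is maximum. These at most $j^2$ cliques cover $Y$. Hence $\nu(Y)\le j^2\varepsilon=\delta/4$, a contradiction. ∎

The key step is that the ends of a long induced path can always be separated cheaply.

**Lemma 11.** There are constants $M,K$, depending only on $\ell$, with the following property. If $u,v$ are the ends of an induced path with at least $M$ vertices, then some $S\subseteq V(G)\setminus\{u,v\}$ with $\alpha(S)\le K$ separates $u$ from $v$.

*Proof.* Put $\rho=2\ell(\ell+2)+2$ and $M=\rho+2$. Consider induced $u$–$v$ paths $P$ partitioned into consecutive nonempty subpaths $P^-,R,P^+$ with $|R|=\rho$. A *jump* of $(P,R)$ is a vertex outside $P$ with neighbours in both $P^-$ and $P^+$. Choose $(P,R)$ with as many jumps as possible.

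A *bypass* is a connected set touching both $P^-$ and $P^+$. For example, $R$ is a bypass, and so is each jump. By (2):

> **(3)** If a window of any induced $u$–$v$ path does not touch $P^-\cup P^+$, then it touches every bypass.

Partition the interior of $R$ into consecutive windows $Q_1,\dots,Q_{2\ell+4}$. Each touches every bypass. In particular, every jump has neighbours in $Q_1$ and $Q_3$, and so lies in $Z=Z(R)$. Note that $u,v\notin Z$.

For each induced $u$–$v$ path $P'$ in $G-Z$, choose a minimal subpath $T=T(P')$ that is a bypass. By minimality, the interior of $T$ does not touch $P^-\cup P^+$.

The path $T$ touches every $Q_i$, while each of its vertices lies outside $R$ and has at most two neighbours in $R$. So $|T|\ge\ell+2$, and the interior of $T$ contains a window of $P'$. By (3), the sets $T(P')$ pairwise touch. Also $u,v\notin T$, since otherwise an interior vertex of $T$ would touch $P^-\cup P^+$.

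We claim that $|T|<s:=\ell\rho(\rho+2\ell)+2$. Otherwise its interior contains $\rho(\rho+2\ell)$ disjoint windows. Each touches $R$ by (3). So some $x\in R$ has at least $\rho+2\ell$ neighbours in the interior of $T$.

Starting at the first of these neighbours, take consecutive subpaths $Q',R',Q''$ of $P'$ with $\ell,\rho,\ell$ vertices. They lie in the interior of $T$. Every jump of $(P,R)$ lies outside $P'$, and touches $Q'$ and $Q''$ by (3). It is therefore a jump of $(P',R')$. The vertex $x$ is a further jump of $(P',R')$. This contradicts the choice of $(P,R)$ and proves the claim.

By Lemma 10, the sets $T(P')$ have a hitting set of stability number at most $\kappa(s)$, which we may take to avoid $u,v$. Its union with $Z$ separates $u$ from $v$. By (1), we can take $K=\rho^2+\kappa(s)$. ∎

**Lemma 12.** There is an integer $k$, depending only on $\ell$, with the following property. For every probability measure on $V(G)$ there is a set $S$ with $\alpha(S)\le k$ such that every component of $G-S$ has measure at most $1/2$.

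*Proof.* Take $K$ and $\kappa=\kappa(M)$ to be integers, and put
$$h=K+M\kappa+4M^2,\qquad k=(\ell+1)h.$$
Call a set *heavy* if its measure exceeds $1/2$. Any two heavy sets intersect. Suppose that for every $S$ with $\alpha(S)\le k$, the graph $G-S$ has a heavy component $B(S)$. Then $S\subseteq S'$ implies $B(S')\subseteq B(S)$ whenever both are defined.

Call a vertex $v$ *anchored* if $v\in B(S)$ whenever $v\notin S$ and $\alpha(S)\le h$. By Lemma 11:

> **(4)** Every induced path with anchored ends has fewer than $M$ vertices.

**Step 1: if $\alpha(S)\le h$, then $B(S)$ contains an anchored vertex.**

We use Gyárfás's path argument inside $G'=G[B(S)]$. Choose a longest induced path $q_1\cdots q_m$ in $G'$ such that $G'-N[\{q_1,\dots,q_{m-1}\}]$ has a heavy component $D$ touching $q_m$. A single vertex is such a path.

The graph $D-N[q_m]$ has no heavy component $D'$. Otherwise, some vertex of $D\cap N(q_m)$ would have a neighbour in $D'$ and would extend the path.

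Let $Q$ consist of the last $\min(m,\ell)$ vertices of the path. Every $y\in V(G')\setminus D$ with a neighbour in $D$ lies in $N[Q]$. If not, its last neighbour $q_i$ on the path has $i\le m-\ell$. Then $yq_i\cdots q_m$, together with a shortest $q_m$–$y$ path through $D$, is a hole longer than $\ell$.

Thus every component of $G'-N[Q]$ that meets $D$ lies inside $D-N[q_m]$. Since $D$ is heavy, $G'-N[Q]$ has no heavy component.

Suppose no vertex of $Q$ is anchored. For each $q\in Q$ choose $S_q$ with $\alpha(S_q)\le h$ and $q\notin S_q\cup B(S_q)$. Then $B(S_q)$ avoids $N[q]$. Hence $B(S\cup\bigcup_qS_q)$ is a heavy connected subset of $G'-N[Q]$, a contradiction.

**Step 2: if $1\le j\le M$ and $\alpha(S)\le(M-j)\kappa$, then $G-S$ contains an induced path with anchored ends and at least $j$ vertices.**

Step 1 gives the case $j=1$. Assume the statement for some $j<M$, and let $\alpha(S)\le(M-j-1)\kappa$. Consider the induced paths of $G-S$ with anchored ends and at least $j$ vertices. By induction, this family has no hitting set of stability number at most $\kappa$. By (4) and Lemma 10, two of its members $P_1,P_2$ do not touch.

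Put $X=V(P_1)\cup V(P_2)$ and $S'=S\cup(Z(X)\setminus X)$. By (1), $\alpha(S')\le h$, so both paths lie in $B(S')$. Let $y_1\cdots y_p$ be the interior of a shortest $P_1$–$P_2$ path in $G-S'$.

No $y_i$ has two nonadjacent neighbours in $X$. Thus $p\ge2$, and the neighbours of $y_1$ in $P_1$ are one vertex or two consecutive vertices. So $P_1$ has a subpath with at least $j/2$ vertices that runs from an end of $P_1$ to a neighbour of $y_1$ and contains no other neighbour of $y_1$. Choose a subpath of $P_2$ in the same way for $y_p$.

Together with $y_1\cdots y_p$, these form an induced path with anchored ends and at least $j+2$ vertices. This proves Step 2.

The case $j=M$, $S=\varnothing$ contradicts (4). ∎

*Proof of Theorem 9.* **Part 1.** We use the standard passage from balanced separators to tree decompositions; compare [1]. Recursively process connected sets $D$ whose boundary $W=N(D)$ satisfies $\alpha(W)\le4k+1$, starting with the components of $G$.

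If $\alpha(W)\le4k$, let $S$ consist of one vertex of $D$. Otherwise, take a maximum stable set $I\subseteq W$, and let $S$ be given by Lemma 12 for the uniform measure on $I$. Create the bag $W\cup(S\cap D)$, and attach below it the decompositions obtained from the components of $D-S$.

In the first case, the new boundaries have stability number at most $4k+1$. In the second case, since $I$ is maximum, every component $U$ of $G-S$ satisfies
$$\alpha(W\cap U)\le|I\cap(U\cup S)|\le2k+k.$$
Each new boundary lies in $S\cup(W\cap U)$ for some $U$, so it has stability number at most $4k$. In particular, $S$ meets $D$.

The recursion therefore terminates, and all bags have stability number at most $a=5k+1$.

**Part 2.** Turning every bag into a clique gives a chordal supergraph of $G$, each of whose cliques lies in a bag. Let $H$ be an inclusion-minimal chordal supergraph of $G$ contained in it.

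By a theorem of Parra and Scheffler [13], every minimal chordal supergraph of $G$ is obtained by turning some minimal separators of $G$ into cliques. So for each $uv\in E(H)\setminus E(G)$, there is a minimal separator $S$ of $G$ with $u,v\in S$ and $\alpha(S)\le a$. Recall that $G-S$ then has at least two components with neighbourhood exactly $S$.

An induced $u$–$v$ path of $G$ has at most $2a$ vertices in $S$. A subpath between consecutive such vertices either is an edge or has its interior in one component of $G-S$. In the latter case, it closes to a hole through a different component with neighbourhood $S$. So each such subpath has length at most $\ell$, and the whole path has length at most $w=2a\ell$.

Since $H$ is chordal, we can order its vertices so that the earlier $H$-neighbours of each vertex form a clique in $H$. Given an arch of $G$, repeatedly remove its latest interior vertex. At every stage we retain a path in $H$. Thus the ends of the arch are adjacent in $H$, and the arch has length at most $w$. ∎

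## 5. The classifications

*Proof of Theorem 1.* Clearly (1) implies (2).

Assume (2), with $\mathcal L$ infinite. By Theorem 2, only finitely many hole lengths lie outside $\mathcal L$. By Proposition 8, 4 is not one of them. This gives (3).

Assume (3). If $\mathcal L$ is finite, forbid all orderings of the corresponding cycles. Otherwise, choose $\ell\ge4$ such that $\mathcal L$ contains all integers greater than $\ell$, and take $w$ from Theorem 9. Forbid

- all orderings of $C_n$ with $n\in\mathcal L$ and $n\le3w$;
- all ordered paths that are arches and have length in $(w,2w]$.

Every graph in $\mathrm{Free}(\mathcal L)$ has an ordering avoiding this finite family.

Conversely, take an ordered graph avoiding it. An arch longer than $2w$ splits at its earliest interior vertex into two shorter arches, one of which is longer than $w$. It follows that there is no arch longer than $w$. The three earliest vertices of any hole split it into three arches, so every hole has length at most $3w$. Hence the graph lies in $\mathrm{Free}(\mathcal L)$. ∎

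*Proof of Theorem 4.* The case of finite $\mathcal L$ is immediate. Chordal graphs are exactly the graphs with an acyclic orientation in which no vertex has two nonadjacent out-neighbours [14].

Conversely, suppose $\mathcal L$ is infinite and $\mathrm{Free}(\mathcal L)$ is expressible in one of the two ways. By Theorem 1, $\mathcal L$ is cofinite and contains 4.

We use the following pumping argument, in the spirit of [8]. For $T\in\mathrm{Free}(\mathcal L)$, a valid orientation of sufficiently many disjoint copies of $T$ contains $r$ identically oriented copies. Suppose an induced path in this orientation of $T$ has two identically oriented $r$-vertex subpaths far apart. Identifying them, as in Section 3, gives a long oriented cycle. This cycle avoids the forbidden family, because the components induced by any $r$ of its vertices can be embedded in different copies of $T$.

For ordinary orientations, take $T$ to be a long path. We obtain arbitrarily long cycles in $\mathrm{Free}(\mathcal L)$, a contradiction.

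For acyclic orientations, we must also ensure that the cycle is not directed. Suppose some hole length $\lambda$ is allowed; then $\lambda\ge5$. Let $T_0$ be a single root vertex. Form $T_{i+1}$ from a rooted $\lambda$-cycle by identifying each non-root vertex with the root of a new copy of $T_i$. All these graphs lie in $\mathrm{Free}(\mathcal L)$.

In every acyclic orientation, $T_i$ has an induced path from its root with at least $i$ changes of direction. Indeed, the root cycle has a source or sink $y$ other than the root. Follow a shortest route around that cycle to $y$, and continue for one more edge. This path has length at most $\lfloor\lambda/2\rfloor+1\le\lambda-2$, so it is induced. Continue inductively in the copy of $T_{i-1}$ attached at its end.

For large $i$, we can choose the two identical subpaths far apart and with a change of direction between them. The resulting cycle is acyclically oriented, again a contradiction. So no hole length is allowed. ∎

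## 6. Arbitrary local certificates

We use the following case of the Nešetřil–Rödl theorem [11].

> Let $\mathcal K_m$ be the class of finite ordered $K_m$-free graphs partitioned into labelled stable sets $V_1,\dots,V_m$. For all $A,B\in\mathcal K_m$ and every $q$, there is a $\Gamma\in\mathcal K_m$ such that every $q$-colouring of the copies of $A$ in $\Gamma$ is constant on the copies of $A$ inside some copy of $B$.

Copies here are induced and preserve the order and the labels. Our construction encodes conflicts by chords, an idea familiar from Bienstock's hardness proofs for induced paths.

*Proof of Theorem 5.* Suppose an SNP sentence defines $\mathrm{Free}(\mathcal L)$. Let $r\ge2$ bound its arities and its number of universal variables. Call an expansion of a graph by the relations $R_i$ *valid* if it satisfies the universal part. Put $m=r+1$ and $s=m^2+1$.

**Construction.** Take a cycle $H$ with $s$ marked vertices. In cyclic order, these are *hubs* $h_1,\dots,h_{m+1}$, with *ports* $p_{ij}$ placed between $h_i$ and $h_{i+1}$, for $i\in[m]$ and $j\in[m]\setminus\{i\}$. The marked vertices divide $H$ into $s$ *segments*. Their lengths $w_1,\dots,w_s\ge2$ will be chosen below.

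For $i\in[m]$, let $B_i$ be the subpath strictly between $h_i$ and $h_{i+1}$. Let $B_0$ be the rest of $H$, consisting of the hubs and the segment from $h_{m+1}$ to $h_1$.

For $\Gamma\in\mathcal K_m$, form a graph $G_\Gamma$ as follows. Take one copy of $B_0$. For every $y\in V_i$, add a copy $B_y$ of $B_i$, attached to $h_i$ and $h_{i+1}$ as in $H$. Then, for each $i<j$, add these *extra edges*:

- make the copies of $p_{ij}$ a clique;
- for $y\in V_i$ and $z\in V_j$ with $yz\notin E(\Gamma)$, join the copy of $p_{ij}$ in $B_y$ to the copy of $p_{ji}$ in $B_z$.

**Hole lengths.** Let $W$ consist of the hubs and all copies of ports $p_{ij}$ with $i<j$. It is covered by at most $s$ cliques, so a hole has at most $2s$ vertices in $W$. Every extra edge meets $W$. Every component of $G_\Gamma-W$ is a path inside $B_0$ or inside one $B_y$.

Since unmarked vertices have degree two, a hole consists of whole copies of segments and extra edges. By the preceding observations, its length has the form
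$$\sum_{e=1}^s c_ew_e+\delta,\qquad 0\le c_e\le2s,\quad 0\le\delta\le4s.\tag{5}$$
Here $c_e$ counts copies of the $e$th segment and $\delta$ counts extra edges.

Suppose all $c_e$ are equal. Their common value is at most 1, since the segment in $B_0$ has only one copy. It is not 0, since the extra edges form a disjoint union of split graphs, which has no hole. So all $c_e=1$. If also $\delta=0$, the hole consists of $B_0$ and one $B_y$ from each part. Having no chords, it gives a $K_m$ in $\Gamma$, which is impossible. Thus in this case the length lies in $\{n+1,\dots,n+4s\}$, where $n=|H|$.

Because $\mathcal L$ is infinite and has density zero, there are arbitrarily large $n\in\mathcal L$ with $n+1,\dots,n+4s\notin\mathcal L$. There are $\Theta(n^{s-1})$ choices of $w_1,\dots,w_s\ge2$ with sum $n$.

Fix $\delta$ and a nonconstant vector $(c_e)$, say with $c_1\ne c_2$. Once $w_3,\dots,w_s$ are fixed, expression (5) is an injective function of $w_1$, with values at most $2sn+4s$. So it lies in $\mathcal L$ for only $o(n^{s-1})$ choices of $(w_e)$.

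There are only boundedly many choices of $(c_e)$ and $\delta$. We can therefore fix the segment lengths so that
$$|H|\in\mathcal L,\qquad\text{but}\qquad G_\Gamma\in\mathrm{Free}(\mathcal L)\ \text{ for every }\Gamma\in\mathcal K_m.$$

**Transferring the certificate.** For each nonempty $I\subsetneq[m]$, let $K_I\in\mathcal K_m$ be the clique with one vertex in each $V_i$, $i\in I$, ordered by index. Let $H_I$ be the subgraph of $H$ induced by $B_0\cup\bigcup_{i\in I}B_i$. Let $\Gamma_0\in\mathcal K_m$ be a disjoint union of all the $K_I$.

Each copy $Y$ of $K_I$ in $\Gamma$ determines an induced copy of $H_I$ in $G_\Gamma$, on $B_0\cup\bigcup_{y\in Y}B_y$. Given a valid expansion of $G_\Gamma$, colour $Y$ by the resulting expansion of $H_I$. The number of colours is independent of $\Gamma$.

Apply the Nešetřil–Rödl theorem once for each $I$. For a suitable $\Gamma$, we obtain a copy of $\Gamma_0$ in which, for every $I$, all copies of $K_I$ give the same valid expansion $E_I$ of $H_I$.

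If $\varnothing\ne J\subseteq I$, then a copy of $K_I$ contains a copy of $K_J$, so $E_I$ restricts to $E_J$. All the $E_I$ also agree on $B_0$. Since $m>r$, every set of at most $r$ vertices of $H$ lies in some $H_I$. The $E_I$ therefore combine into a valid expansion of $H$. This contradicts $|H|\in\mathcal L$. ∎

Theorem 5 does not cover perfect graphs or even-hole-free graphs. Corollary 3 rules out every combination of orderings, orientations, and vertex and edge colourings for these classes. Whether they belong to SNP is left open.
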